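# Filtering Loewner chains for biholomorphic balls with C¹ boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a normalized univalent map of the unit ball of $\mathbb C^n$, $n\ge2$, onto a bounded domain $\Omega$ with $C^1$ boundary. We prove that $f$ embeds into a filtering Loewner chain with range $\mathbb C^n$ if and only if $\overline\Omega$ is polynomially convex. Neither strong pseudoconvexity nor any boundary regularity of $f$ is assumed. We also give three counterexamples, one of which answers a question of Bracci and Gumenyuk.

## 1. Introduction

Let $n\ge2$, let $\mathbb B\subset\mathbb C^n$ be the unit ball, and let $\mathbb D$ be the unit disc. Let $\mathcal S$ be the class of univalent maps $f:\mathbb B\to\mathbb C^n$ with $f(0)=0$ and $Df(0)=I$.

A *normalized Loewner chain* is a family $(f_t)_{t\ge0}$ with $e^{-t}f_t\in\mathcal S$ whose images $\Omega_t=f_t(\mathbb B)$ increase with $t$. Its *range* is $\bigcup_t\Omega_t$. It is *filtering* if, for every $s\geq 0$, the domains $\Omega_t$, $t>s$, form a neighborhood basis of $\overline{\Omega}_s$. A map $f$ *embeds* into the chain if $f=f_0$.

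As in [ABW], $\mathcal S^1$ is the class of maps that embed into a normalized chain with range $\mathbb C^n$, and $\mathcal S^1_{\mathfrak F}$ is the subclass for which this chain can be chosen filtering. The class of maps in $\mathcal S$ with Runge image is $\mathcal S_R$.

### Previous results

Arosio, Bracci and Wold [ABW, Theorem 1.2] proved that if $f\in\mathcal S_R$ and $\Omega=f(\mathbb B)$ is bounded and strongly pseudoconvex with $C^\infty$ boundary, then $f\in\mathcal S^1_{\mathfrak F}$ if and only if $\overline\Omega$ is polynomially convex.

The best extension we know is due to Chatterjee and Gorai [CG]; see also [HIK]. It covers strongly pseudoconvex images of class $C^m$, $m>5/2$, and also allows strongly convex source domains of that class. Both proofs depend on extending $f$ to a $C^2$ diffeomorphism of the closures.

In the negative direction, Fornæss and Wold [FW] found a non-Runge embedding of the ball in $\mathbb C^3$ that embeds into no Loewner chain. Bracci and Gumenyuk [BG] found an unbounded map in $\mathcal S_R\setminus\mathcal S^1$. They asked whether every map in $\mathcal S_R$ embeds into some normalized chain, with arbitrary range.

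### New results

**Theorem A.** *Let $f\in\mathcal S$, and suppose that $\Omega=f(\mathbb B)$ is bounded with $C^1$ boundary. The following are equivalent.*

1. *$f\in\mathcal S^1_{\mathfrak F}$.*
2. *$\overline\Omega$ is polynomially convex.*
3. *There is $\Psi\in\operatorname{Aut}(\mathbb C^n)$ with $\Psi(0)=0$, $D\Psi(0)=I$ and $t\Psi(\overline\Omega)\subset\Psi(\Omega)$ for $0\le t<1$.*

The hypothesis concerns only the hypersurface $\partial\Omega$. There is no Levi form, and it is not even clear in advance that $f$ extends continuously to $\overline{\mathbb B}$. The following result replaces Fefferman's extension theorem.

**Theorem B.** *Let $f\in\mathcal S$ have bounded image $\Omega$ with $C^1$ boundary. Then $f$ extends to a homeomorphism $\overline{\mathbb B}\to\overline\Omega$, and $f$ and $f^{-1}$ are Hölder continuous with every exponent less than $1/2$. Moreover, there is a holomorphic vector field $V(z)=-z+O(|z|^2)$ on a neighborhood of $\overline\Omega$ that points strictly into $\Omega$ at every point of $\partial\Omega$.*

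The last theorem marks the limits of such statements.

**Theorem C.**

(a) *For every $n\ge2$ there is a bounded $f\in\mathcal S_R\setminus\mathcal S^1_{\mathfrak F}$ with $\overline{f(\mathbb B)}$ polynomially convex.*

(b) *For $n=2$ there is $f\in\mathcal S_R\setminus\mathcal S^1$ that is univalent on a neighborhood of $\overline{\mathbb B}$.*

(c) *For every $n\ge2$ there is $f\in\mathcal S_R$ that embeds into no normalized Loewner chain, whatever its range.*

By (a), Theorem A needs some boundary hypothesis. By (b), polynomial convexity cannot be replaced by the Runge property, even for real-analytic boundaries and chains that need not be filtering. Part (b) also shows that the maps of [ABW, Example 4.2], whose membership in $\mathcal S^1$ was left open, can fail to belong to $\mathcal S^1$. Part (c) answers the question of Bracci and Gumenyuk, and gives the conclusion of [FW] in dimension two.

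To prove Theorem B, we use the fact that near a $C^1$ boundary point one can translate $\Omega$ into itself along almost a half-plane of complex normal directions. Rescaling by automorphisms of the ball, in the spirit of Pinchuk and Frankel, turns these translations into a semigroup that can be classified. This gives an analogue of Lindelöf's theorem on conformal maps onto $C^1$ domains (Proposition 4). It follows that local translates of the radial vector field are transversal to the boundary. We patch them together with a weighted Bergman projection.

## 2. Preliminaries

In Sections 2–6, $f$ and $\Omega$ are as in Theorem B. Put
$$K=\overline\Omega,\qquad g=f^{-1},\qquad u=1-|g|^2,\qquad d(z)=\operatorname{dist}(z,\partial\Omega).$$
For $q\in\partial\Omega$, let $\nu(q)$ be the inner unit normal and let $N_q(e)=\langle e,\nu(q)\rangle$, which is complex linear in $e$. We write $\partial u(e)=\sum u_{z_k}e_k$.

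The Kobayashi metric of any domain biholomorphic to $\mathbb B$ is denoted by $b$. On $\Omega$,
$$b(e)^2=\frac{|Dg\,e|^2}{u}+\frac{|\partial u(e)|^2}{u^2},\qquad |\partial\log u(e)|\le b(e)\le\frac{|e|}{d}.\tag{1}$$

Let $\mathcal L$ be a compact set of pairs $(q,v)\in\partial\Omega\times\mathbb C^n$ with $\operatorname{Re}N_q(v)>0$. Since $\partial\Omega$ is $C^1$, there are $c,r_0>0$ such that
$$z+tv\in\Omega,\qquad d(z+tv)\ge c\,(d(z)+t)\tag{2}$$
whenever $(q,v)\in\mathcal L$, $z\in K$, $|z-q|<r_0$ and $0<t<r_0$. Also $d(q+tv)/t\to\operatorname{Re}N_q(v)$ uniformly on $\mathcal L$ as $t\downarrow0$. Every $z\in\Omega$ equals $q+d(z)\nu(q)$, where $q$ is a nearest boundary point.

We use three published results.

* **Harrington [H].** A bounded pseudoconvex domain with Lipschitz boundary carries a plurisubharmonic function $\phi$ with $-\phi\asymp d^{\,a}$ for some $a>0$.
* **Andersén–Lempert [AL, Theorem 2.1].** A biholomorphism from a starlike domain in $\mathbb C^n$ onto a Runge domain is a locally uniform limit of automorphisms of $\mathbb C^n$.
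* **[ABW, Section 2], based on Docquier–Grauert.** A normalized Loewner chain is continuous in $t$, locally uniformly on $\mathbb B$. If its range is $\mathbb C^n$, every $\Omega_t$ is Runge. Being pseudoconvex, $\Omega_t$ then contains the polynomial hull of each of its compact subsets.

The Hopf lemma for $\phi\circ f$ gives $u\lesssim d^{\,a}$. Together with (1), this implies
$$\limsup_{\sigma\downarrow0}m_q(\sigma)\ge a\quad\text{for every }q\in\partial\Omega,\qquad m_q(\sigma):=2\sigma\, b_{q+\sigma\nu(q)}(\nu(q)).\tag{3}$$

**Lemma 1.** *Let $r(z)=\max\{|e|:b_z(e)\le1\}$. Then $r(z)\to0$ as $z\to\partial\Omega$. Consequently, if $F_j:\mathbb B\to\Omega$ are biholomorphisms and $F_j(0)\to q\in\partial\Omega$, then $F_j\to q$ locally uniformly.*

*Proof.* The function $R(q)=\limsup_{z\to q}r(z)$ is bounded and upper semicontinuous on $\partial\Omega$. Suppose $R\not\equiv0$. For $\varepsilon>0$, let $q$ maximize $\varepsilon\log R(q)+|q|^2$.

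Choose $z_j\to q$ with $r(z_j)\to R(q)$, and holomorphic discs $\varphi_j:\mathbb D\to\Omega$ with $\varphi_j(0)=z_j$ and $|\varphi_j'(0)|=r(z_j)$. A subsequence converges to a disc $\varphi$. It lies in $\partial\Omega$, because $\Omega$ is complete hyperbolic. We have $\varphi(0)=q$ and $|\varphi'(0)|=R(q)$, and the Schwarz lemma gives $R(\varphi(\zeta))\ge(1-|\zeta|^2)|\varphi'(\zeta)|$. Hence
$$\varepsilon\log\big((1-|\zeta|^2)|\varphi'(\zeta)|\big)+|\varphi(\zeta)|^2\le\varepsilon\log|\varphi'(0)|+|q|^2 .$$
Since $\log|\varphi'|$ is subharmonic, averaging yields
$$\frac1{2\pi}\int_0^{2\pi}|\varphi(se^{it})-q|^2dt\le-\varepsilon\log(1-s^2),\qquad 0<s<1.$$
So $\varphi-q\to0$ locally uniformly as $\varepsilon\to0$.

Fix $s<1$ with $16(1-s^2)<a^2$. By (2), we can fix $\varepsilon$ so small that
$$(\zeta,\mu)\mapsto\varphi(s\zeta)+\sigma(1+\mu/2)\nu(q)$$
maps $\mathbb D^2$ into $\Omega$ for all small $\sigma>0$. By Parseval's identity, a holomorphic map $G:\mathbb D^2\to\mathbb B$ with $G(0)=0$ satisfies $|\partial_1G(0)|^2+|\partial_2G(0)|^2\le1$. Therefore
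$$s^2\,b_{q+\sigma\nu(q)}(\varphi'(0))^2+\tfrac1{16}m_q(\sigma)^2\le1 .$$
As $|\varphi'(0)|=R(q)$, the first term has lower limit at least $s^2$ when $\sigma\downarrow 0$. This contradicts (3).

The last assertion follows from $\|DF_j(\zeta)\|\le r(F_j(\zeta))/(1-|\zeta|^2)$, since $d\circ F_j\to0$ locally uniformly. ∎

## 3. Rescaling at the boundary

We use the Siegel model of the ball,
$$\mathcal H=\{(\xi,\eta)\in\mathbb C\times\mathbb C^{n-1}:\rho:=\operatorname{Re}\xi-|\eta|^2>0\},\qquad o=(1,0).$$
At a point $(\xi,0)$ its metric is $b(E)^2=|E_\xi|^2/(4\rho^2)+|E_\eta|^2/\rho$.

On a domain biholomorphic to $\mathbb B$, let $\kappa$ be the logarithm of the Bergman kernel on the diagonal. For a holomorphic vector field $Y$ put
$$\operatorname{div}Y=\operatorname{tr}DY+\partial\kappa(Y).$$
This function is invariant under biholomorphisms. A field is *semicomplete* if its flow exists for all positive times. Call $Y$ *admissible* if $\lambda Y$ is semicomplete whenever $\operatorname{Re}\lambda>0$.

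**Lemma 2.** *Let $Y\not\equiv0$ be admissible on $\mathbb B$. Then $iY$ is complete, and $\operatorname{div}Y$ is real and negative everywhere. If $\sup\operatorname{div}Y=0$, some biholomorphism $\mathbb B\to\mathcal H$ taking $0$ to $o$ transforms $Y$ into $c\,\partial_\xi$ with $c>0$.*

*Proof.* The Kobayashi length of a semicomplete field does not increase along its orbits. So, on a bounded time interval, the orbits of a given point under $\lambda Y$, with $|\lambda|\le1$ and $\operatorname{Re}\lambda>0$, stay in one compact set. Letting $\lambda\to\pm i$ shows that $iY$ is complete. It generates a one-parameter group of automorphisms, and hence has a zero in $\overline{\mathbb B}$.

If there is a zero in $\mathbb B$, move it to $0$. Then $Y=-A\zeta$ with $A\ne0$ Hermitian, and $A\ge0$ by semicompleteness. Thus
$$\operatorname{div}Y=-\operatorname{tr}A-(n+1)\frac{\langle A\zeta,\zeta\rangle}{1-|\zeta|^2}\le-\operatorname{tr}A<0 .$$

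Otherwise, move a boundary zero to the point at infinity of $\mathcal H$. Its stabilizer is generated by dilations, Heisenberg translations and unitary maps in $\eta$. Hence
$$iY=(2t\xi+ic+2\langle\eta,p\rangle)\,\partial_\xi+(t\eta-iA\eta+p)\cdot\partial_\eta$$
with $t,c\in\mathbb R$, $p\in\mathbb C^{n-1}$ and $A$ Hermitian. The derivative of $\rho$ along the flow of $Y$ is $2t\operatorname{Im}\xi+Q(\eta)$, where
$$Q(\eta)=c+4\operatorname{Im}\langle\eta,p\rangle+2\langle A\eta,\eta\rangle .$$
This derivative is nonnegative on $\partial\mathcal H$. So $t=0$, $Q\ge0$ and $A\ge0$, and a computation gives
$$\operatorname{div}Y=-\operatorname{tr}A-(n+1)\frac{Q}{2\rho}.$$
If $A\ne0$, this is at most $-\operatorname{tr}A<0$. If $A=0$, then $p=0$ and $Y=c\,\partial_\xi$ with $c>0$. Dilations and Heisenberg translations preserve this form and act transitively, so we can arrange the base point. ∎

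For a constant vector $e$, write $F^*e=(DF)^{-1}e$.

**Lemma 3.** *Let $F_j:\mathbb B\to\Omega$ be biholomorphisms with $F_j(0)\to q\in\partial\Omega$. Let $v_j\to v$ with $N_q(v)=1$, and let $s_j>0$. If the fields $Y_j=s_jF_j^*v_j$ are uniformly bounded on $\frac12\overline{\mathbb B}$, a subsequence converges locally uniformly on all of $\mathbb B$ to an admissible field.*

*Proof.* By Lemma 1, $DF_j(0)\to0$, so $s_j\to0$. By Lemma 1 and (2), the maps
$$\tau_j(\lambda,\zeta)=F_j^{-1}\big(F_j(\zeta)+\lambda s_jv_j\big)$$
are defined, for large $j$, on any given compact subset of $\{\operatorname{Re}\lambda>0\}\times\mathbb B$. So are the maps $\tau_j(t\lambda,\zeta)$ for $0\le t\le1$. They satisfy
$$\partial_\lambda\tau_j=Y_j\circ\tau_j=(D_\zeta\tau_j)Y_j .$$
A subsequence converges to a holomorphic map $\tau$ with values in $\overline{\mathbb B}$.

The bound on $Y_j$ gives $|\tau(\lambda,\zeta)-\zeta|\le C|\lambda|$ for $|\zeta|<1/4$ and small $\lambda$. By the maximum principle, $\tau$ takes values in $\mathbb B$. By Vitali's theorem, $\tau(\lambda,\cdot)\to\mathrm{id}$ locally uniformly as $\lambda\to0$.

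Given a compact subset of $\mathbb B$, fix $\lambda>0$ so small that $D_\zeta\tau(\lambda,\cdot)$ is invertible there. Then $Y_j=(D_\zeta\tau_j)^{-1}\partial_\lambda\tau_j$ converges uniformly on that set. The limit $Y$ satisfies $\partial_\lambda\tau=Y\circ\tau$. So $t\mapsto\tau(t\lambda,\cdot)$ is the flow of $\lambda Y$ for all $t>0$. ∎

**Proposition 4.** *Let $z_j\in\Omega$ tend to $q\in\partial\Omega$. After passing to a subsequence, there are biholomorphisms $F_j:\mathcal H\to\Omega$ with $F_j(o)=z_j$ such that, locally uniformly with all derivatives,*
$$\frac{u\circ F_j}{u(z_j)}\to\rho,\qquad d(z_j)\,F_j^*e\to N_q(e)\,\partial_\xi\quad\text{for all } e\in\mathbb C^n.$$

*Proof.* **Step 1: a bound for the Bergman kernel.** We show that, uniformly in $q\in\partial\Omega$ and small $\sigma>0$,
$$\sigma\,|\partial\kappa_{q+\sigma\nu(q)}(\nu(q))|\le C.\tag{4}$$

In Lemma 3, choose $s_j$ so that $\max_{\frac12\overline{\mathbb B}}|Y_j|=1$. Then the limit $Y$ is nonzero, and by Lemma 2,
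$$s_j\,\partial\kappa_{F_j(0)}(v_j)=\operatorname{div}Y_j(0)\to\operatorname{div}Y(0)<0.\tag{5}$$
By compactness there is therefore $\sigma_0>0$ with the following property. For $q\in\partial\Omega$, $0<\sigma\le\sigma_0$ and $|\lambda-\sigma|<\sigma/2$, the point $z=q+\lambda\nu(q)$ lies in $\Omega$ and satisfies
$$d(z)\ge\sigma/4,\qquad |\arg(-\partial\kappa_z(\nu(q)))|<\pi/16 .$$

Up to a constant, $\kappa=\log|\det Dg|^2-(n+1)\log u$. By (1), the holomorphic function
$$H(\lambda)=-\frac{d}{d\lambda}\log\det Dg(q+\lambda\nu(q))$$
differs from $-\partial\kappa_z(\nu(q))$ by at most $4(n+1)/\sigma$ on the disc $|\lambda-\sigma|<\sigma/2$. Hence, for a constant $C_0$ depending only on $n$, the function $H+C_0/\sigma$ maps this disc into the sector $|\arg|<\pi/16$. The Schwarz lemma for its logarithm gives
$$\sigma|H'(\sigma)|\le\tfrac12\big(|H(\sigma)|+C_0/\sigma\big).$$
Thus $h(\sigma)=\sigma|H(\sigma)|$ satisfies $\sigma h'\ge(h-C_0)/2$ wherever $h>0$. So $h$ increases wherever it exceeds $C_0$, and $h\le\max(C_0,h(\sigma_0))$ on $(0,\sigma_0]$. Since $h(\sigma_0)$ is bounded uniformly in $q$, (4) follows.

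In the remaining steps, $q_j\to q$ and $\sigma_j\to0^+$ are arbitrary, $\nu_j=\nu(q_j)$, and $z_j=q_j+\sigma_j\nu_j$. This includes the case $\sigma_j=d(z_j)$ needed for the proposition. We pass to subsequences freely.

**Step 2: the normal direction.** Take biholomorphisms $F_j:\mathbb B\to\Omega$ with $F_j(0)=z_j$. By (4) and (5) with $v_j=\nu_j$, the ratios $\sigma_j/s_j$ are bounded. So $\sigma_jF_j^*\nu_j$ converges to an admissible field $Y$, possibly zero.

The integral curves $x\mapsto F_j^{-1}(q_j+x\sigma_j\nu_j)$ converge to an orbit $\gamma$ of $Y$, for $x$ near $1$ and for $x\geq1$. By (4), $|\operatorname{div}Y(\gamma(x))|\le C/x$ for $x\ge1$. By Lemma 2 we may now regard $F_j$ as defined on $\mathcal H$, with
$$F_j(o)=z_j,\qquad Y=c\,\partial_\xi,\quad c\ge0,\qquad\gamma(x)=(1+c(x-1),0).$$
Then $m_{q_j}(x\sigma_j)\to cx/(1+c(x-1))$ in $C^1$ near $x=1$. Since the sequence was arbitrary,
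$$\sigma m_q'=m_q(1-m_q)+o(1)\qquad(\sigma\downarrow0),$$
uniformly in $q$. Also, $m_q$ is bounded by (1).

Fix $0<\theta<\min(a,1/2)$, and consider $\sigma$ so small that the error term is less than $\theta/4$ in modulus. If $m_q(\sigma)\ge1+\theta$, the equation forces $m_q\to\infty$ as $\sigma$ decreases to $0$, which is impossible. If $m_q(\sigma)\le1-\theta$, it forces $\limsup_{\sigma\downarrow0}m_q\le\theta$, contrary to (3). Thus $m_q\to1$ uniformly, and $c=1$.

**Step 3: the function $u$.** Put $(\xi_j,\eta_j)=F_j^{-1}(0)$ and $w_j=1/(1+\bar\xi_j)$. The standard formula for the Cayley transform gives
$$\frac{u\circ F_j}{u(z_j)}=\frac{\rho}{|1+w_j(\xi-1)-2w_j\langle\eta,\eta_j\rangle|^2}.$$
Here $|w_j|^2\le\operatorname{Re}w_j$ and $|w_j\eta_j|^2\le|w_j|\le1$. We may assume $w_j\to w$, and it suffices to show that $w=0$.

Let $y_q(\sigma)=\sigma\frac{d}{d\sigma}\log u(q+\sigma\nu(q))$. Smoothly near $x=1$,
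$$\frac{u(q_j+x\sigma_j\nu_j)}{u(z_j)}\to \frac{x}{|1+w(x-1)|^2}.$$
Hence $y_{q_j}(\sigma_j)\to1-2\operatorname{Re}w$ and $\sigma_jy_{q_j}'(\sigma_j)\to-2\operatorname{Re}(w-w^2)$. Since the sequence was arbitrary,
$$\sigma y_q'\le-\tfrac12(1-y_q^2)+o(1)$$
uniformly in $q$.

Given $0<\theta<1/2$, choose $\sigma_1$ such that $\sigma y_q'\le-\theta/4$ whenever $\sigma\le\sigma_1$ and $|y_q|\le1-\theta$. Put $L=e^{4/\theta}$. If $y_q(\sigma)\le1-\theta$ and $L\sigma<\sigma_1$, then $y_q\le0$ on $[L\sigma,\sigma_1]$. Consequently
$$u(q+L\sigma\nu(q))\ge\min_{q'\in\partial\Omega}u(q'+\sigma_1\nu(q'))>0,$$
which is impossible for small $\sigma$. Thus $\operatorname{Re}w\le0$. Since $|w|^2\le\operatorname{Re}w$, we get $w=0$.

**Step 4: complex tangential directions.** Identify $\mathcal H$ with $\mathbb B$ again. Let $N_q(e)=0$ and put $M_j=\max_{\frac12\overline{\mathbb B}}|\sigma_jF_j^*e|$.

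Suppose that $M_j$ is bounded away from $0$ along a subsequence. We may assume that $1/M_j$ converges. Apply Lemma 3 to $v_j=\nu_j+te/M_j$, $t\in\mathbb C$. The case $t=1$ shows that a subsequence of $\sigma_jF_j^*e/M_j$ converges on $\mathbb B$ to a field $Z\not\equiv0$. The general case shows that $Y+tZ$ is admissible for all $t$, so $i(Y+tZ)$ is complete. Complete fields on $\mathbb B$ form a real vector space. Hence both $Z$ and $iZ$ are complete, which contradicts Liouville's theorem.

So $M_j\to0$. Lemma 3 for $\nu_j+e$ and the identity theorem now give $\sigma_jF_j^*e\to0$ locally uniformly on $\mathbb B$. Linearity and Step 2 finish the proof. ∎

## 4. Boundary estimates

Let $X=-(Dg)^{-1}g$ be the image under $f$ of the inward radial field. It satisfies
$$X(z)=-z+O(|z|^2),\qquad\partial u(X)=|g|^2,\qquad b(X)=|g|/u .$$
Let $\mathcal V=\{(q,v):q\in\partial\Omega,\ |v-\nu(q)|\le1/2\}$.

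**Proposition 5.** *For every small $\theta>0$ the following hold, with constants depending only on $f$ and $\theta$.*

(a) *$d^{1+\theta}\lesssim u\lesssim d^{1-\theta}$.*

(b) *The maps $f$ and $g$ extend to the closures with Hölder exponent $\frac12-\theta$. For $w\in\mathbb B$ and $p\in\partial\mathbb B$,*
$$|f(w)-f(p)|\lesssim|1-\langle w,p\rangle|^{1/2-\theta}.$$

(c) *$\operatorname{Re}N_q(X(q+\sigma v))\gtrsim\sigma^\theta$ for $(q,v)\in\mathcal V$ and small $\sigma>0$.*

(d) *For $z\in\Omega$ and $q\in\partial\Omega$,*
$$|X(z)|\lesssim d(z)^{-1/2-\theta},\qquad|N_q(X(z))|\lesssim|z-q|^{1/4}d(z)^{-1/2-\theta}.$$

*Proof.* Proposition 4 gives
$$\partial u_z(e)=\frac{u(z)}{2d(z)}\big(N_q(e)+o(|e|)\big)\qquad(z\to q),\tag{6}$$
uniformly in $q$. For $(q,v)\in\mathcal V$, $z=q+\sigma v$ and a constant vector $e$, put
$$\alpha(\sigma)=\frac{\partial u_z(e)}{\partial u_z(v)},\qquad\beta(\sigma)=\sigma\,b_z\big(e-\alpha(\sigma)v\big).$$
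We claim that, as $\sigma\downarrow0$, uniformly in $(q,v)\in\mathcal V$ and $e\notin\mathbb Cv$,
$$\sigma\frac{d}{d\sigma}\log u(q+\sigma v)\to1,\qquad\frac{\sigma\beta'}{\beta}\to\frac12,\qquad\frac{\sigma\alpha'}{\beta}\to0.\tag{7}$$

To see this, take sequences $(q_j,v_j)\to(q,v)$, $\sigma_j\to0$ and $e_j\notin\mathbb Cv_j$, and apply Proposition 4 at $q_j+\sigma_jv_j$. Then
$$\sigma_jF_j^*v_j\to\omega\,\partial_\xi,\qquad\omega=N_q(v)/\operatorname{Re}N_q(v).$$
The limit orbit is $\gamma(x)=(1+\omega(x-1),0)$, and $\rho(\gamma(x))=x$. This proves the first limit.

For the other two, we may add a multiple of $v_j$ to $e_j$ and multiply by a positive number, so that $\alpha_j(\sigma_j)=0$ and $\beta_j(\sigma_j)=1$. Along a subsequence, $(\sigma_jF_j^*e_j)(o)$ tends to a unit vector $E=(0,E_\eta)$. Constant fields commute, so $F_j^*e_j$ is invariant under the flow of $\sigma_jF_j^*v_j$. These flows converge to translations in $\xi$. Hence $\sigma_jF_j^*e_j$, restricted to the orbit through $o$, converges smoothly to the constant vector $E$. It follows that $\alpha_j(x\sigma_j)\to0$ and $\beta_j(x\sigma_j)\to x^{1/2}$ in $C^1$ near $x=1$. This proves (7).

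Integrating the first limit in (7) gives (a). By (6), $\alpha(0^+)=N_q(e)/N_q(v)$. Integrating the other two limits therefore gives, uniformly,
$$\beta(\sigma)=\sigma^{1/2+o(1)}\operatorname{dist}(e,\mathbb Cv),\qquad\alpha(\sigma)=\frac{N_q(e)}{N_q(v)}+o(\beta(\sigma)).\tag{8}$$
These relations are trivial for $e\in\mathbb Cv$. Since $\partial_\xi$ is $b$-orthogonal to $\ker\partial\rho$ at $o$, Proposition 4 and (8) also give
$$\sigma\,b_z(e)\asymp|\alpha|+\beta\asymp|N_q(e)|+\beta.\tag{9}$$

In the rest of the proof we rename arbitrarily small exponents as $\theta$. By (8), (9) and (a), $r\lesssim u^{1/2-\theta}$. With (1) and $b(X)\le1/u$, this yields
$$\|Df(w)\|\lesssim(1-|w|)^{-1/2-\theta},\qquad\|Dg\|\lesssim d^{-1/2-\theta},\qquad|X|\lesssim d^{-1/2-\theta}.$$
The Hardy–Littlewood lemma gives the Hölder extensions, which are inverse to each other.

For the inequality in (b), we may assume $\delta=|1-\langle w,p\rangle|<1/2$. Join $p$ to $(1-\delta)p$, and $w$ to $(1-\delta)w/|w|$, by radial segments. The two new points are at uniformly bounded Kobayashi distance; join them by a geodesic. By the bounds on $Df$ and $r$, the image of each of the three paths has length $\lesssim\delta^{1/2-\theta}$. This proves (b).

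Now fix $z=q+\sigma v$ and take the constant vector $e=X(z)$. By (6), $\alpha N_q(v)=(2d/u)(1+o(1))$. By (9), $\beta\lesssim d/u$. So (8) gives
$$N_q(X(z))=\frac{2d(z)}{u(z)}(1+o(1)).\tag{10}$$
Together with (a), this proves (c).

For (d), we first show that
$$|N_{q'}(e)|\lesssim|N_q(e)|+|q-q'|^{1/4}|e|\qquad(q,q'\in\partial\Omega).\tag{11}$$
It suffices to treat unit vectors $e\in\ker N_q$ and points $q'\neq q$ close to $q$. Put $\sigma=|q-q'|^{2/3}$, $z=q+\sigma\nu(q)$ and $z'=q'+\sigma\nu(q)$. By (8) and (9), $b_z(e)\lesssim\sigma^{-5/8}$. Apply the Cauchy estimates, on the ball of radius $\sigma/2$ about $z$, to a biholomorphism $\Omega\to\mathbb B$ sending $z$ to $0$. This gives
$$b_{z'}(e)\lesssim b_z(e)+\sigma^{-2}|z-z'|\lesssim\sigma^{-5/8}.$$
Then (9), for the pair $(q',\nu(q))\in\mathcal V$, gives $|N_{q'}(e)|\lesssim\sigma^{3/8}=|q-q'|^{1/4}$. This proves (11).

Finally, apply (10) at a boundary point nearest to $z$, and then use (11):
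$$|N_q(X(z))|\lesssim d(z)^{-\theta}+|z-q|^{1/4}d(z)^{-1/2-\theta}.$$
The second term dominates, because $|z-q|\ge d(z)$. ∎

## 5. Proof of Theorem B

The extension statement is Proposition 5(b). It remains to construct $V$.

### A transversal field continuous on $K$

Choose a Lipschitz map $v:\mathbb C^n\to\mathbb C^n$ with $|v-\nu|<1/4$ on $\partial\Omega$. By (2), there is $r_0>0$ such that, for $z\in K$ and small $\varepsilon>0$,
$$z+\varepsilon v'\in\Omega,\qquad d(z+\varepsilon v')\gtrsim d(z)+\varepsilon.\tag{12}$$
This holds for $v'=v(z)$. It also holds for all $v'$ in the segment $[v(z),v(q)]$ when $q\in\partial\Omega$ and $|z-q|<r_0$.

Put
$$\Phi_\varepsilon(w)=X\big(f(w)+\varepsilon v(f(w))\big).$$
For $\varepsilon>0$ this map is Hölder continuous on $\overline{\mathbb B}$. The map $\Phi_0=X\circ f$ is holomorphic and integrable. By Proposition 5(d), (12) and the Cauchy estimates, with $d=d(f(w))$,
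$$|\Phi_\varepsilon-\Phi_0|\lesssim\min(d^{-1/2-\theta},\varepsilon d^{-3/2-\theta})\le\varepsilon^{1/4}d^{-3/4-\theta}.$$
Hence, by Proposition 5(a),
$$\|\Phi_\varepsilon-\Phi_0\|_{L^1(\mathbb B)}\lesssim\varepsilon^{1/4}.\tag{13}$$

Apply the weighted Bergman projection of Forelli and Rudin [R, §7.1]:
$$W_\varepsilon(\zeta)=\int_{\mathbb B}k(\zeta,w)\Phi_\varepsilon(w)\,dw,\qquad k(\zeta,w)=c_n\frac{(1-|w|^2)^{n+1}}{(1-\langle\zeta,w\rangle)^{2n+2}} .$$
Here $dw$ is Lebesgue measure, and $c_n$ is chosen so that $k$ reproduces integrable holomorphic functions.

We have $DW_\varepsilon(\zeta)=\int D_\zeta k\,(\Phi_\varepsilon(w)-\Phi_\varepsilon(\zeta))\,dw$. Also $\Phi_\varepsilon$ is $\frac14$-Hölder, and $|\zeta-w|^2\le2|1-\langle\zeta,w\rangle|$. The standard integral estimate [R, 1.4.10] therefore gives $\|DW_\varepsilon(\zeta)\|\le C_\varepsilon(1-|\zeta|)^{-7/8}$. So the holomorphic map $W_\varepsilon$ is continuous on $\overline{\mathbb B}$.

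**Claim.** *Uniformly in $p\in\partial\mathbb B$, with $q=f(p)$,*
$$|N_q(W_\varepsilon(p)-\Phi_\varepsilon(p))|\lesssim\varepsilon^{1/16}.\tag{14}$$

Let $\zeta=tp$ with $t<1$ close to $1$, and put $\delta=|1-\langle w,p\rangle|$. Note that $1-|w|\le\delta\le2|1-\langle\zeta,w\rangle|$. For a constant $L$, let
$$E_\zeta=\{w\in\mathbb B:1-|w|^2>L|1-\langle\zeta,w\rangle|^2\}.$$
On $E_\zeta$ we have $\delta\le8/L$. Fix $L$, independently of $p$, so large that $|f(w)-q|<r_0/2$ on $E_\zeta$. Then
$$h_\varepsilon(w)=N_q\big(X(f(w)+\varepsilon v(q))\big)$$
is holomorphic near $\overline{E}_\zeta$. The function $h_0=N_q\circ\Phi_0$ is holomorphic on all of $\mathbb B$.

Let $\varphi_\zeta$ be the standard involution of $\mathbb B$ exchanging $0$ and $\zeta$. Then $E_\zeta=\varphi_\zeta(s\mathbb B)$, where $1-s^2=L(1-t^2)$. For $h$ holomorphic near $\overline E_\zeta$, a change of variables and the mean value property give
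$$\int_{E_\zeta}k\,h\,dw=c_n\int_{s\mathbb B}\frac{h(\varphi_\zeta(y))\,(1-|y|^2)^{n+1}}{(1-\langle y,\zeta\rangle)^{2n+2}}\,dy=\mu\,h(\zeta),$$
where $\mu=c_n\int_{s\mathbb B}(1-|y|^2)^{n+1}dy=1-O((1-t)^{n+2})$. Consequently
$$N_q(W_\varepsilon(\zeta))-\mu h_\varepsilon(\zeta)-(1-\mu)h_0(\zeta)=\int_{E_\zeta}k\,(N_q\circ\Phi_\varepsilon-h_\varepsilon)\,dw+\int_{\mathbb B\setminus E_\zeta}k\,N_q(\Phi_\varepsilon-\Phi_0)\,dw .$$
As $t\to1$, the left side tends to $N_q(W_\varepsilon(p)-\Phi_\varepsilon(p))$, because $h_0(\zeta)=O((1-t)^{-1})$.

Outside $E_\zeta$ we have $|k|\le c_nL^{n+1}$. So the second integral is $O(\varepsilon^{1/4})$ by (13).

For the first integral, write $z=f(w)$ and $d=d(z)\le|z-q|$. The points $z+\varepsilon v(z)$ and $z+\varepsilon v(q)$ are at distance $\lesssim\varepsilon|z-q|$. By Proposition 5(d), (12) and the Cauchy estimates for $N_q\circ X$,
$$\begin{aligned}|N_q(\Phi_\varepsilon(w))-h_\varepsilon(w)|&\lesssim\varepsilon|z-q|\,(|z-q|+\varepsilon)^{1/4}(d+\varepsilon)^{-3/2-\theta}\\&\le\varepsilon|z-q|^{5/4}d^{-1/4}(d+\varepsilon)^{-5/4-\theta}\\&\le\varepsilon^{1/16}|z-q|^{5/4}d^{-9/16-\theta}\\&\lesssim\varepsilon^{1/16}\,\delta^{5/8-2\theta}(1-|w|)^{-9/16-2\theta}.\end{aligned}$$
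The last line uses Proposition 5(a) and (b). Since $|k|\lesssim(1-|w|)^{n+1}\delta^{-2n-2}$ and $1-|w|\le\delta$, the integrand is
$$\lesssim\varepsilon^{1/16}\,\delta^{-(n+1)+1/16-4\theta}.$$
Take $\theta=1/128$. The integral $\int_{\mathbb B}\delta^{-(n+1)+1/32}dw$ is finite and independent of $p$. This proves (14).

By (14) and Proposition 5(c),
$$\operatorname{Re}N_q(W_\varepsilon(p))\ge c\,\varepsilon^{1/32}-C\varepsilon^{1/16}.$$
By (13), the $1$-jets at $0$ of $W_\varepsilon\circ g$ and $X$ differ by $O(\varepsilon^{1/4})$. Fix $\varepsilon$ small, and subtract this affine difference from $W_\varepsilon\circ g$. We obtain a field $V_0(z)=-z+O(|z|^2)$ that is continuous on $K$, holomorphic on $\Omega$, and strictly inward on $\partial\Omega$.

### Passing to a neighborhood of $K$

By (2), there is $c>0$ such that, for all small $t>0$ and all $z'\in K$, the ball of radius $8ct$ about $z'+tV_0(z')$ lies in $\Omega$.

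Let $|z-z'|<ct$. By uniform continuity of $V_0$, for small $t$ the map $y\mapsto z+tV_0(y)$ sends that ball into the concentric ball of radius $2ct$. It is thus a strict contraction for the Kobayashi distance. It has a unique fixed point $y_t(z)$, which is holomorphic in $z$ as a limit of iterates.

For two possible choices of $z'$, the centers differ by less than $3ct$. Both fixed points then lie in the first ball, so they coincide. Hence $y_t$ is a well-defined holomorphic map from the $ct$-neighborhood of $K$ into $\Omega$, and $y_t(z)-z=O(t)$.

The fields $V_0\circ y_t$ are holomorphic near $K$ and converge to $V_0$ uniformly on $K$. For small $t$, one more small affine correction gives the required field $V$. ∎

## 6. Proof of Theorem A

Given Theorem B, we follow the scheme of [ABW], with starlike domains in place of convex ones.

**(1)⇒(2).** The domains $\Omega_t$, $t>0$, form a neighborhood basis of $K$, and each contains the polynomial hull of $K$.

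**(3)⇒(1).** Put $f_t=\Psi^{-1}(e^t\,\Psi\circ f)$. This is a normalized chain with range $\mathbb C^n$. Condition (3) gives $\overline\Omega_s\subset\Omega_t$ for $s<t$. Compactness of $K$ gives the neighborhood basis property.

**(2)⇒(3).** Let $\phi_t$ be the flow of the field $V$ of Theorem B. Then $\phi_t(K)\subset\Omega$ for $t>0$, and $\phi_t(0)=0$. By the Schwarz lemma, $\phi_t\to0$ uniformly on $K$ as $t\to\infty$.

Since $DV(0)=-I$, Poincaré's linearization theorem gives a germ $h(z)=z+O(|z|^2)$ with $Dh\,V=-h$. For large $T$, the formula $e^Th\circ\phi_T$ extends $h$ to a univalent map on a neighborhood $U$ of $K$, satisfying the same equation.

Thus the field $-z$ points strictly into the $C^1$ domain $h(\Omega)$ along its boundary. This implies $t\,h(K)\subset h(\Omega)$ for $0\le t<1$. The transversality persists for all holomorphic maps sufficiently close to $h$ on a fixed neighborhood of $K$.

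As $K$ is polynomially convex, we may shrink $U$ to be Runge. Choose $s>1$ with $\Omega'=s\,h(\Omega)\subset h(U)$. Then $\Omega'$ is starlike and contains $h(K)$. It is Runge, since $(e^th\circ f)$ is a normalized chain with range $\mathbb C^n$. Holomorphic functions on $h^{-1}(\Omega')$ are therefore limits of polynomials in $h$, and $h$ is a limit of polynomial maps on $U$. So $h^{-1}(\Omega')$ is Runge.

By the Andersén–Lempert theorem, $h^{-1}|_{\Omega'}$ is a locally uniform limit of automorphisms. Their inverses converge to $h$ near $K$. After affine corrections tending to the identity, they are normalized at $0$. Any one of them sufficiently close to $h$ satisfies (3). ∎

## 7. Proof of Theorem C

We will use the fact that $f(\mathbb B)$ is Runge whenever $f^{-1}$ is a locally uniform limit of polynomial maps. Parts (a) and (b) also rest on the following lemma. Put $P(z)=2z_1z_2$, so that $P(\mathbb B)=\mathbb D$.

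**Lemma 6.** *Let $(f_t)$ be a normalized Loewner chain and let $T\ge0$. Let $A$ be a connected complex submanifold, not necessarily closed, that lies in $\Omega_t$ for all $t>T$. Let $x\in A$. Then there are holomorphic maps*
$$G:A\to\mathbb B,\qquad F:\mathbb B\to\bigcap_{t>T}\Omega_t$$
*with $G(x)=0$ and $F\circ G=\mathrm{id}_A$. The map $F$ is a locally uniform limit of univalent maps.*

*Proof.* Let $t_j\downarrow T$, and take biholomorphisms $F_j:\mathbb B\to\Omega_{t_j}$ with $F_j(0)=x$. By the Schwarz lemma, $F_j(s\overline{\mathbb B})\subset F_k(s\overline{\mathbb B})$ for $j\ge k$ and $s<1$. So a subsequence converges to a map $F$ with values in every $\Omega_{t_k}$. Along a further subsequence, $F_j^{-1}|_A$ converges to a map $G$ with $G(x)=0$. By the maximum principle $G(A)\subset\mathbb B$, and therefore $F\circ G=\mathrm{id}_A$. ∎

### Part (a)

Let $\chi(\lambda)=(1-\lambda)^i$, using the principal branch. On $\mathbb D$ we have $e^{-\pi/2}<|\chi|<e^{\pi/2}$. Put
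$$f(z)=\big(z_1\chi(P),\ z_2/\chi(P),\ z_3,\dots,z_n\big).$$
Then $P\circ f=P$, and the inverse is $g(z)=(z_1/\chi(P),z_2\chi(P),z_3,\dots,z_n)$. So $f$ is bounded and belongs to $\mathcal S_R$. Let $K=\overline{f(\mathbb B)}$. The set $K\cap\{P=1\}$ is the closure of the annulus
$$A=\{P=1,\ z_3=\dots=z_n=0,\ e^{-\pi/2}<\sqrt2\,|z_1|<e^{\pi/2}\}.$$
The set $\overline A$ is the intersection of an algebraic curve with a closed polydisc, so it is polynomially convex.

We show that $K$ is polynomially convex. Let $x$ lie in the hull $\widehat K$, on which $|P|\le1$.

* If $P(x)=1$, multiplying polynomials by high powers of $(1+P)/2$ shows that $x$ lies in the hull of $\overline A$. Hence $x\in K$.
* Suppose $P(x)\ne1$. For $\theta>0$, the map $((1-P)/2)^\theta g$, extended by $0$ on $\{P=1\}$, is a uniform limit of polynomial maps on $\widehat K$. Its norm is at most $1$ on $K$, hence at $x$. Letting $\theta\to0$ gives $|g(x)|\le1$, so $x=f(g(x))\in K$.

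Suppose that $f$ embeds into a filtering chain. Then $\bigcap_{t>0}\Omega_t=K$, and Lemma 6 gives $F:\mathbb B\to K$ with $P(F(0))=1$. By the maximum principle $P\circ F\equiv1$. So the first component $F^1$ of $F$ has no zeros, and has a logarithm on $\mathbb B$. Then $z_1=F^1\circ G$ has a logarithm on $A$, which is impossible. ∎

### Part (b)

Let $n=2$, let $U(\lambda)=(e^{\pi\lambda}-1)/\pi$, and define the entire map
$$f(z)=\Big(z_1e^{iP},\ z_2\,e^{-iP}\,\frac{e^{\pi P}-1}{\pi P}\Big).$$
It is normalized, $P\circ f=U\circ P$, and $\det Df=e^{\pi P}$.

The only two points of $\overline{\mathbb D}$ identified by $U$ are $\pm i$, and $U(\pm i)=-2/\pi$. The map $f$ is injective on each level set of $P$ in $\overline{\mathbb B}$. Its first component sends the circles $\overline{\mathbb B}\cap\{P=\pm i\}$ onto the disjoint circles
$$C_\pm=\{\zeta\in\mathbb C:\sqrt2\,|\zeta|=e^{\mp1}\}.$$
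Hence $f$ is injective on $\overline{\mathbb B}$, and so it is univalent near $\overline{\mathbb B}$.

By Runge's theorem, $U^{-1}$ is a limit of polynomials on the simply connected domain $U(\mathbb D)$. Therefore $f^{-1}$ is a limit of polynomial maps on $\Omega=f(\mathbb B)$, and $f\in\mathcal S_R$. The annulus
$$A=\{P=-2/\pi,\ e^{-1}<\sqrt2\,|z_1|<e\}$$
is disjoint from $\overline\Omega$ and has its boundary in $\partial\Omega$.

Suppose that $f$ embeds into a normalized chain with range $\mathbb C^2$, and fix $x=(x_1,x_2)\in A$.

**Perturbing the annulus.** By Runge's theorem there is a rational function $m$, with poles only in $\{0,x_1,\infty\}$, such that $\pm\operatorname{Im}m>0$ on $C_\pm$. Put
$$\psi_\varepsilon(\zeta)=\Big(\zeta,\ \frac{-2/\pi+\varepsilon m(\zeta)}{2\zeta}\Big).$$
For $\zeta\in C_\pm$ and small $\varepsilon>0$, the point $z=f^{-1}(\psi_\varepsilon(\zeta))$ lies within $O(\varepsilon)$ of $\overline{\mathbb B}\cap\{P=\pm i\}$. Since $U'(\pm i)=-1$, we have $P(z)=\pm i-\varepsilon m(\zeta)+O(\varepsilon^2)$. Hence
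$$|z|^2=|P(z)|+(|z_1|-|z_2|)^2=1\mp\varepsilon\operatorname{Im}m(\zeta)+O(\varepsilon^2)<1 .$$
So $\psi_\varepsilon(C_\pm)\subset\Omega$.

Given an open ball $B_0$ about $x$, choose a small disc $\Delta$ about $x_1$ with $\psi_0(\overline\Delta)\subset A\cap B_0$. Let $\Sigma$ be the planar domain bounded by $C_+$, $C_-$ and $\partial\Delta$. There is $\varepsilon_0>0$ such that $\psi_\varepsilon(\partial\Sigma)\subset\Omega\cup B_0$ for $0<\varepsilon<\varepsilon_0$. Taking polynomial hulls, we get, for every $t$,
$$B_0\subset\Omega_t\ \Longrightarrow\ \psi_\varepsilon(\overline\Sigma)\subset\Omega_t\qquad(0<\varepsilon<\varepsilon_0).\tag{15}$$

**The annulus enters the chain all at once.** Suppose $x\in\Omega_t$, and take $B_0\Subset\Omega_t$. As $\varepsilon\to0$, a subsequence of $f_t^{-1}\circ\psi_\varepsilon$ converges to a map $\Sigma\to\overline{\mathbb B}$. This map takes values in $\mathbb B$ near $\partial\Delta$, hence everywhere. So $\psi_0(\Sigma)\subset\Omega_t$, and $A\subset\Omega_t$.

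Let $T=\inf\{t:x\in\Omega_t\}$, which is finite. Then $A\subset\Omega_t$ for all $t>T$. Also $x\notin\Omega_T$, by continuity of the chain and because $x\notin\Omega_0$.

**An open set enters with it.** Take $F$ and $G$ from Lemma 6. Since $F^1\circ G=z_1$, we have $dF^1(0)\ne0$. If $\det DF\equiv0$, then $P\circ F$ is a function of $F^1$ near $0$. Composing with $G$ shows that this function is constant, so $P\circ F\equiv-2/\pi$. As in (a), $z_1$ would then have a logarithm on $A$.

Thus $\det DF\not\equiv0$, and by Hurwitz's theorem $\det DF(0)\ne0$. So a single ball $B_0$ about $x$ lies in every $\Omega_t$, $t>T$.

**The contradiction.** Fix $\varepsilon$ as in (15) for this ball. The sets $\Omega$, $\psi_\varepsilon(\Sigma)$ and $B_0$ overlap successively, and all lie in every $\Omega_t$, $t>T$. Hence the Kobayashi distance from $0$ to $x$ in $\Omega_t$ is bounded independently of $t>T$. That is, $f_t^{-1}(x)$ stays in a compact subset of $\mathbb B$. Letting $t\downarrow T$ gives $x\in\Omega_T$, a contradiction. ∎

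*Remark.* For $R>1$ close to $1$, the map $z\mapsto f(Rz)/R$ is univalent on $\mathbb B$. Its image is not Runge, because $f(R\mathbb B)$ contains $\partial A$ but not $A$. Applied to this map, the construction in [ABW, Example 4.2] returns exactly $f$.

### Part (c)

As in [BG], we use a shear with a rapidly growing derivative. Choose distinct $a_j\in\mathbb D\setminus\{0\}$ with $|a_j|\to1$, and $c_j\in\mathbb C^{n-1}$, such that the points $(a_j,c_j)$ accumulate at every point of $\partial\mathbb D\times\mathbb C^{n-1}$. By interpolation on a discrete set, there is a holomorphic map $h:\mathbb D\to\mathbb C^{n-1}$ with
$$h(0)=h'(0)=0,\qquad h(a_j)=c_j,\qquad(1-|a_j|)\,|h'(a_j)|\to\infty .$$
The map $f(z_1,z')=(z_1,z'+h(z_1))$ belongs to $\mathcal S_R$.

We claim that every univalent $F:\mathbb B\to\mathbb C^n$ with $F(\mathbb B)\supset f(\mathbb B)$ takes values in $\mathbb D\times\mathbb C^{n-1}$. Otherwise, by connectedness, $F(\mathbb B)$ contains a point $x$ with $|x_1|=1$. The curve $\gamma(\zeta)=F^{-1}(\zeta,h(\zeta))$ maps $\mathbb D$ into $\mathbb B$, so $|\gamma'(\zeta)|\le1/(1-|\zeta|)$. Along a subsequence with $(a_j,c_j)\to x$, the matrices $DF(\gamma(a_j))$ are bounded. Since $(1,h'(a_j))=DF(\gamma(a_j))\gamma'(a_j)$, this contradicts the choice of $h$.

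If $f$ embedded into a normalized chain, the first component of each $f_t$ would therefore map $\mathbb B$ into $\mathbb D$. For $t>0$, the Schwarz lemma makes this incompatible with $Df_t(0)=e^tI$. ∎
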